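\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Int}{Int}

\title{\large\bf AN ELEMENTARY PROOF OF THE CARLEMAN TYPE THEOREM\\
FOR PROPER HOLOMORPHIC EMBEDDINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buzzard and Forstneri\v c proved that proper holomorphic embeddings
$\C\hookrightarrow\C^n$, $n>1$, approximate every proper $\cC^r$ embedding
$\R\hookrightarrow\C^n$ in the fine $\cC^r$ topology, with jet interpolation
on a discrete set. We give a short proof of their theorem. It makes no use of
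polynomial convexity in $\C^n$, and the only holomorphic approximation theorems
it quotes are those of Runge and Mergelyan in one variable.
\end{abstract}

\section{Introduction}

Throughout, $n>1$, the coordinates on $\C^n$ are $z_1,\dots,z_n$, and
$\Aut\C^n$ is the group of holomorphic automorphisms of $\C^n$.

By a theorem of Carleman \cite{Ca}, a continuous function on $\R$ can be
approximated by an entire function with an error smaller than any prescribed
positive continuous function. Buzzard and Forstneri\v c \cite{BF} found the
following analogue for embeddings. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
Suppose that $\lambda\colon\R\hookrightarrow\C^n$ is a proper $\cC^r$
embedding, where $n>1$ and $r\ge0$, that $\eta\colon\R\to(0,\infty)$ is
continuous, and that $T\subset\R$ is discrete. Then some proper holomorphic
embedding $f\colon\C\hookrightarrow\C^n$ satisfies, for $0\le s\le r$,
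\[
 |f^{(s)}(t)-\lambda^{(s)}(t)|<\eta(t)\quad(t\in\R),\qquad
 f^{(s)}(t)=\lambda^{(s)}(t)\quad(t\in T).
\]
\end{theorem}

As usual, discrete means without accumulation points, and for $r\ge1$ an
embedding is in particular an immersion.

The proof in \cite{BF}, which builds on \cite{FGR,FGS}, extends the
approximation from one interval to a larger one by an automorphism of $\C^n$.
This automorphism has to move two arcs while nearly fixing the polynomial hull
of the union of a ball and a piece of the complex curve already constructed. It
is supplied by a theorem of Forstneri\v c and L\o w \cite{FL} on smooth arcs
attached to polynomially convex sets. The induction carries thirteen conditions,
and the limit is identified by a convergence theorem from \cite{Fo}. The later
Carleman theorems for automorphisms \cite{KW,DHKW} concern different situations.
They also rely on polynomial or holomorphic convexity and on smooth
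approximation in several variables.

Our proof uses none of these results. We move an arc by the flow of a
time-dependent vector field
\[
 z_n\,p_\tau(P(z)),
\]
where $P$ is a fixed polynomial on $\C^n$ and $p_\tau\colon\C\to\C^n$ is a
polynomial map of \emph{one} variable. In suitable coordinates the complex curve
lies in $\{z_n=0\}$, so it stays fixed and no hull has to be formed. The
polynomial $P$ maps the ball into the unit disc and embeds the arc outside this
disc, so Runge's theorem provides $p_\tau$. Properness is obtained by
constructing, together with $f$, an entire function $u$ on $\C^n$ such that
$u\circ f=\Id$.

Several ingredients are borrowed. The scheme of composing with an automorphism
on one side and with a Mergelyan shear on the other is that of \cite{BF}, and the
convergence of the left inverses is the part of the limit argument of
\cite{BF,Fo} that we retain. Lemma~\ref{flow} is the basic observation of
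Anders\'en and Lempert \cite{An,AL}, in the form given to it by Forstneri\v c and
Rosay \cite{FR}; we include its short proof. Vector fields vanishing on a
hyperplane were studied by Varolin \cite{Va}, and Nikolov and Pflug \cite{NP}
used them to move points off the hyperplane. Shrinking an arc along itself and
correcting jets by shears are standard devices (compare \cite{FR,Fo}). What we
add is the reduction to one variable in Lemmas~\ref{move} and~\ref{graph}, and
the short induction which it permits.

We quote the following theorem of Runge and Mergelyan
\cite[Chapters 13 and 20]{Ru}.

\begin{theorem}\label{RM}
If $E\subset\C$ is compact and $\C\setminus E$ is connected, then each continuous
function on $E$ which is holomorphic in $\Int E$ is a uniform limit of
polynomials on $E$.
\end{theorem}

We fix some notation. The closed unit disc in $\C$ is $\Delta$, the standard
basis of $\C^n$ is $e_1,\dots,e_n$, and $\pi_j(z)=z_j$. We regard $\C$ as the
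axis $\C e_1$, which lies in the hyperplane $H=\{z_n=0\}$. Thus an automorphism
$F$ also denotes the curve $t\mapsto F(te_1)$. For a curve $g$ and a compact
interval or disc $E$ we put
$\|g\|_E=\max_{0\le s\le r}\max_E|g^{(s)}|$. Two curves \emph{agree to order $r$}
on a set if their derivatives of orders $0,\dots,r$ coincide there.

Two elementary facts will be used without comment. The embeddings of a compact
interval in a given open set form an open set in the $\cC^1$ topology. If
automorphisms $\Phi_j$ tend to $\Id$ locally uniformly on an open set, then so do
their inverses; indeed, for large $j$ the map $z\mapsto z-\Phi_j(z)+w$ is a
contraction of a small ball about $w$.

\section{Some lemmas}

\begin{lemma}\label{flow}
Let $V_\tau=\sum_{i=1}^k\chi_i(\tau)X_i$, where the $\chi_i$ are smooth real
functions on $[0,1]$ and the $X_i$ are holomorphic polynomial vector fields on
$\C^n$. Suppose that the solutions of $\dot z=V_\tau(z)$ starting in a compact
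set $L$ exist for $0\le\tau\le1$. Then the time-one map is a uniform limit on $L$
of automorphisms of $\C^n$.
\end{lemma}

\begin{proof}
We first write each polynomial field as a finite sum of complete ones. Powers of
linear forms span the polynomials, so it is enough to treat $\ell^m v$, with
$\ell$ a linear form and $v\in\C^n$. If $m=0$ or $\ell(v)=0$, this field has the
global flow $z+\tau\ell(z)^m v$. Otherwise it is a multiple of $x^m\partial_x$ in
suitable linear coordinates $(x,y,\dots)$. With
$Y_g=g_y\partial_x-g_x\partial_y$ we have
\[
 x^m\partial_x=m\,x^{m-1}y\,\partial_y+Y_{x^my}.
\]
All multiples of $x^{m-1}y\,\partial_y$ are complete. The monomial $x^my$ is a
linear combination of powers $g=(x+cy)^{m+1}$, and for these
$Y_g=(m+1)(x+cy)^m(c\,\partial_x-\partial_y)$ has the form $\ell^mv$ with
$\ell(v)=0$.

We may therefore assume that each $X_i$ has a global flow
$\phi^i_\tau\in\Aut\C^n$. For $h=1/N$ put
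$A_\tau=\phi^1_{h\chi_1(\tau)}\circ\dots\circ\phi^k_{h\chi_k(\tau)}$. Then
$A_\tau(z)=z+hV_\tau(z)+O(h^2)$, uniformly on compact sets. Let $z(\tau)$ be a
solution starting in $L$, and let $d_j$ be the distance from $z(jh)$ to
$A_{(j-1)h}\circ\dots\circ A_h\circ A_0(z(0))$. As in Euler's method, $d_0=0$ and
$d_{j+1}\le(1+Ch)d_j+Ch^2$ as long as $d_j\le1$, with $C$ independent of $N$ and
$z(0)$. Hence $d_N\le e^Ch$ for large $N$.
\end{proof}

In the rest of this section $r\ge1$ and $J=[0,1]$. Fix a polynomial $P$ on
$\C^n$. By a \emph{hair} we mean a map
\begin{equation}\label{hair}
 \gamma(t)=te_1+t^{r+1}q(t),\qquad t\in J,
\end{equation}
where $q\colon J\to\C^n$ is real-analytic and
\begin{itemize}
\item[(a)] $\pi_nq$ has no zeros in $J$,
\item[(b)] $P\circ\gamma$ embeds $J$ in $\C\setminus\Delta$.
\end{itemize}
Condition (a) ensures that the velocity of a moving hair is divisible by $z_n$.

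\begin{lemma}\label{move}
For any two hairs $\sigma$ and $\gamma$ there are $\Phi_j\in\Aut\C^n$ such that
\begin{itemize}
\item[\rm(i)] $\Phi_j\to\Id$ uniformly on compact subsets of $\{|P|<1\}$,
\item[\rm(ii)] $\Phi_j\to\Id$ uniformly on compact subsets of $H$, and
\item[\rm(iii)] $\|\Phi_j\circ\sigma-\gamma\|_J\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first join $\sigma$ to $\gamma$ through hairs. For $\theta\in\C$ the map
$(1-\theta)\sigma+\theta\gamma$ has the form \eqref{hair}. The corresponding
number $\pi_nq(0)$ is an affine function of $\theta$ which is nonzero at $0$ and
$1$, so it has at most one zero. Let $\theta(\tau)$, $0\le\tau\le1$, be a
real-analytic path from $0$ to $1$ which misses this zero, and put
$\Gamma_\tau=(1-\theta(\tau))\sigma+\theta(\tau)\gamma$. The value and the
derivative of $P\circ\Gamma_\tau$ at $t=0$ do not depend on $\tau$. So for small
$\delta>0$ every $\Gamma_\tau$ satisfies (a) and (b) on $[0,\delta]$ and, by
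openness, satisfies them on all of $J$ if $\tau(1-\tau)\le\delta$. Set
\[
 \psi_\tau(t)=t\,\bigl(1+\delta^{-r-1}\tau(1-\tau)\,t^r\bigr)^{-1/r},\qquad
 \gamma_\tau=\Gamma_\tau\circ\psi_\tau .
\]
Then $\psi_\tau$ embeds $J$ in $J$, we have $\psi_\tau(t)=t+O(t^{r+1})$, and
$\psi_\tau(J)\subset[0,\delta]$ if $\tau(1-\tau)\ge\delta$. Hence each
$\gamma_\tau(t)=te_1+t^{r+1}q_\tau(t)$ is a hair, $q_\tau(t)$ is real-analytic in
$(\tau,t)$, and $\gamma_0=\sigma$, $\gamma_1=\gamma$.

Put $v_\tau=(\partial_\tau q_\tau)/\pi_nq_\tau$ and $y_\tau=P\circ\gamma_\tau$.
Since $\pi_n\gamma_\tau=t^{r+1}\pi_nq_\tau$, we have
\begin{equation}\label{velocity}
 \partial_\tau\gamma_\tau=(\pi_n\gamma_\tau)\,v_\tau .
\end{equation}
By (a), (b) and compactness there is a closed rectangle $R\subset\C$ with
$J\subset\Int R$ such that, on a fixed neighborhood of $R$, all $\gamma_\tau$ and
$v_\tau$ are holomorphic and all $y_\tau$ are injective with values outside
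$\Delta$. The set $E_\tau=\Delta\cup y_\tau(R)$ consists of two disjoint closed
Jordan domains, so its complement is connected. Define
$\varphi_\tau\colon E_\tau\to\C^n$ to be $0$ on $\Delta$ and
$v_\tau\circ y_\tau^{-1}$ on $y_\tau(R)$. The vector field
\[
 W_\tau(z)=z_n\,\varphi_\tau(P(z))
\]
is continuous, and holomorphic in $z$, on the open subset
$\Omega=\{(\tau,z):P(z)\in\Int E_\tau\}$ of $[0,1]\times\C^n$. It vanishes where
$|P|<1$. By \eqref{velocity}, the curves $\tau\mapsto\gamma_\tau(t)$,
$t\in\Int R$, are among its trajectories.

Let $\e>0$. For each $\tau$, Theorem~\ref{RM} gives a polynomial map
$p\colon\C\to\C^n$ with
\[
 |p|<\e\ \text{ on }\Delta,\qquad |p\circ y_\tau-v_\tau|<\e\ \text{ on }R,
\]
and the same $p$ serves for nearby $\tau$. A partition of unity on $[0,1]$ thus
gives a finite sum $p_\tau=\sum\chi_i(\tau)p_i$ with $|p_\tau-\varphi_\tau|<\e$
on $E_\tau$ for all $\tau$. The field
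\[
 V_\tau(z)=z_n\,p_\tau(P(z))
\]
vanishes on $H$, and $|V_\tau-W_\tau|\le\e|z_n|$ on $\Omega$.

Fix compact sets $L\subset\{|P|<1\}$ and $L'\subset H$, and a compact
neighborhood $R'\subset\Int R$ of $J$. The graphs of the trajectories of $W$
starting in $L\cup\sigma(R')$ form a compact subset of $\Omega$, near which $W$
is Lipschitz in $z$. By Gronwall's inequality, for small $\e$ the trajectories of
$V$ with the same initial points exist up to time $1$ and differ from those of
$W$ by $O(\e)$. So the time-one map $\phi$ of $V$ satisfies
\[
 \phi=\Id+O(\e)\text{ on }L,\qquad \phi=\Id\text{ on }L',\qquad
 \phi\circ\sigma=\gamma+O(\e)\text{ on }R'.
\]
Approximate $\phi$ on $L\cup L'\cup\sigma(R')$ by automorphisms, using
Lemma~\ref{flow}. As $L$, $L'$ and $\e$ are arbitrary, we obtain (i) and (ii),
and (iii) follows from Cauchy's estimates on $R'$.
\end{proof}

The next lemma provides a hair which is a graph over the $z_1$-axis.

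\begin{lemma}\label{graph}
Suppose that $\partial P/\partial z_n(0)\ne0$ and that $P$ contains the monomial
$z_n^d$, where $d=\deg P$. If there is a polynomial hair $\gamma$, then there is
a hair of the form $\sigma(t)=te_1+h(t)e_n$.
\end{lemma}

\begin{proof}
By \eqref{hair}, the function
\[
 Q(t,\zeta)=t^{-r-1}\bigl(P(te_1+t^{r+1}\zeta e_n)-P(\gamma(t))\bigr)
\]
is a polynomial. Its degree in $\zeta$ is $1$ for $t=0$ and $d$ for $t\ne0$. The
algebraic curve $\{\zeta\,\partial_\zeta Q=0\}\subset\C^2$ therefore has finitely
many points over each $t$, and its part $\Sigma$ over $J$ is a finite union of
points and smooth arcs. So $Q(\Sigma)$ has area zero, and there are arbitrarily
small $c\in\C\setminus Q(\Sigma)$.

For such $c$ and any $t\in J$, all roots of $Q(t,\zeta)=c$ are simple and
nonzero. The root at $t=0$ continues analytically to small $t$ by the implicit
function theorem, and then to all of $J$, because over $(0,1]$ the roots form an
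unbranched $d$-sheeted covering. Call this root $\zeta(t)$, and let
$\sigma(t)=te_1+t^{r+1}\zeta(t)e_n$. Then (a) holds. Since
$P(\sigma(t))=P(\gamma(t))+ct^{r+1}$, (b) holds as well if $c$ is small.
\end{proof}

\begin{lemma}\label{jets}
Let $\lambda\colon\R\hookrightarrow\C^n$ be a $\cC^r$ embedding and let
$Z\subset\R$ be finite.
\begin{itemize}
\item[\rm(i)] If the $r$-jets on $Z$ of holomorphic maps $g_j\colon\C\to\C^n$
converge to those of $\lambda$, then for large $j$ there are
$\Theta_j\in\Aut\C^n$, tending to $\Id$ locally uniformly, such that
$\Theta_j\circ g_j$ agrees with $\lambda$ to order $r$ on $Z$.
\item[\rm(ii)] If $Z=\{t_0\}$, then some $F\in\Aut\C^n$ agrees with $\lambda$ to
order $r$ on $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose linear coordinates in the target such that every component of $\lambda$ is
injective on $Z$ and has nonzero derivative there. If a function $x$ has these
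two properties, then by Hermite interpolation $p\circ x$ has prescribed $r$-jets
on $Z$ for a unique polynomial $p$ of degree less than $(r+1)|Z|$. This $p$
depends continuously on the prescribed jets and on those of $x$. Hence for large
$j$ a shear $z\mapsto z+\sum_{i>1}p_i(z_1)e_i$ corrects the jets of the last
$n-1$ components of $g_j$, and then a shear $z\mapsto z+p_1(z_2)e_1$ corrects
those of the first. All $p_i$ tend to $0$ as $j\to\infty$, which proves (i). For
(ii), apply two such shears to the line $\lambda(t_0)+(t-t_0)\lambda'(t_0)$,
which is the restriction to $\C$ of an affine automorphism.
\end{proof}

\section{Proof of Theorem 1.1}

We may assume that $r\ge1$. Indeed, if $r=0$, change $\lambda$ slightly, keeping
its values on $T$, so that it maps short intervals around the points of $T$
affinely onto disjoint nondegenerate segments. By general position (Whitney
\cite{Wh}), a continuous map $\R\to\R^m$, $m\ge3$, which is a smooth injective
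immersion near $T$ can be approximated in the fine $\cC^0$ topology by smooth
injective immersions with the same values on $T$. Choose one within
$\min\{1,\eta/2\}$ of the original $\lambda$. It is proper, and it suffices to
prove the theorem for this map, with $r=1$ and with $\eta/2$ in place of $\eta$.

The following lemma is the inductive step.

\begin{lemma}\label{step}
Let $I,J\subset\R$ be compact intervals which meet only in a common endpoint $a$;
we allow $I=\{a\}$. Let $D\subset\C$ be the closed disc with diameter $I$, and
let $Z\subset I\cup J$ be a finite set containing $a$. Let $K\subset\C^n$ be
compact, and assume that for some complex affine function $\ell$ on $\C^n$,
\begin{equation}\label{separate}
 |\ell|<1\text{ on }K,\qquad
 \ell\circ\lambda\text{ embeds $J$ in }\C\setminus\Delta .
\end{equation}
If $F\in\Aut\C^n$ agrees with $\lambda$ to order $r$ on $Z\cap I$, then for each
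$\e>0$ there is $G\in\Aut\C^n$ which agrees with $\lambda$ to order $r$ on $Z$
and satisfies
\begin{equation}\label{estimates}
 \|G-F\|_D<\e,\qquad \|G-\lambda\|_J<\e,\qquad
 |\pi_1G^{-1}-\pi_1F^{-1}|<\e\text{ on }K.
\end{equation}
\end{lemma}

\begin{proof}
After a real affine change of the variable $t=z_1$ in the source, we have $a=0$
and $J=[0,1]$. Let $K'$ be a compact neighborhood of $K$ on which $|\ell|<1$. It
is enough to obtain \eqref{estimates} with $K'$ in place of $K$, without
interpolation. Indeed, if $G_j$ are such automorphisms for $\e=1/j$, then their
$r$-jets on $Z$ tend to those of $\lambda$. With $\Theta_j$ from
Lemma~\ref{jets}(i), we can then take $G=\Theta_j\circ G_j$ for large $j$.

Let $\mu=F^{-1}\circ\lambda|_J$. If $P$ is a Taylor polynomial of $\ell\circ F$
of high order, then by \eqref{separate}
\[
 |P|<1\text{ on }F^{-1}(K'),\qquad
 P\circ\mu\text{ embeds $J$ in }\C\setminus\Delta .
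\]
By adding small multiples of $z_n$ and of a high power of $z_n$, we arrange that
$P$ also satisfies the hypotheses of Lemma~\ref{graph}.

The derivatives of $\mu(t)-te_1$ of orders $0,\dots,r$ vanish at $0$. Approximate
the last of them on $J$ by a polynomial map vanishing at $0$, and integrate $r$
times. This gives a polynomial map $\gamma$ of the form \eqref{hair} with
$\|\gamma-\mu\|_J$ as small as we please. Since $\pi_nq(J)$ has area zero, we
obtain (a) by adding a small constant to $\pi_nq$. Thus there is a polynomial
hair $\gamma$ with $\|F\circ\gamma-\lambda\|_J<\e$.

Let $\sigma(t)=te_1+h(t)e_n$ be a hair given by Lemma~\ref{graph}. Since
$\C\subset H$, Lemma~\ref{move} and Cauchy's estimates give $\Phi\in\Aut\C^n$
such that $\widetilde F=F\circ\Phi$ satisfies
\begin{equation}\label{almost}
 \|\widetilde F-F\|_D<\e,\qquad
 \|\widetilde F\circ\sigma-\lambda\|_J<\e,\qquad
 |\pi_1\widetilde F^{-1}-\pi_1F^{-1}|<\e\text{ on }K'.
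\end{equation}

Finally, $h(t)=O(t^{r+1})$, so the function equal to $0$ on $D$ and to $h^{(r)}$
on $J$ is continuous. The set $D\cup J$ is star-shaped about $0$. Applying
Theorem~\ref{RM} to this function and integrating $r$ times from $0$, we find
polynomials $p_j$ with $\|p_j\|_D\to0$ and $\|p_j-h\|_J\to0$. Put
\[
 G(z)=\widetilde F\bigl(z+p_j(z_1)e_n\bigr).
\]
Then $\pi_1G^{-1}=\pi_1\widetilde F^{-1}$ for every $j$, while
$\|G-\widetilde F\|_D$ and $\|G-\widetilde F\circ\sigma\|_J$ tend to $0$. So for
large $j$ the required estimates follow from \eqref{almost}.
\end{proof}

For a compact interval $J$ let $K(J)=\{z\in\C^n:|z|\le\min_J|\lambda|-1\}$; this
ball may be empty. Given $t\in\R$, choose an affine function $\ell$ with
$|\ell|<1$ on $\{|z|\le|\lambda(t)|-1/2\}$ and $|\ell(\lambda(t))|>1$, and
perturb it so that $(\ell\circ\lambda)'(t)\ne0$. Then \eqref{separate} holds with
$K=K(J)$ for all $J$ in a neighborhood of $t$. We can therefore enlarge $T$ to a
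discrete set, unbounded in both directions, such that each interval $J$ between
consecutive points of $T$ satisfies \eqref{separate} for $K=K(J)$ and some
$\ell$.

Fix $t_0\in T$ and list these intervals as $J_1,J_2,\dots$, proceeding from $t_0$
alternately to the right and to the left. Let $I_0=\{t_0\}$ and
$I_k=I_{k-1}\cup J_k$, let $D_k$ be the closed disc with diameter $I_k$, and put
$\e_k=2^{-k}\min_{I_k}\eta$. Start with $F_0$ from Lemma~\ref{jets}(ii) and apply
Lemma~\ref{step} repeatedly. We obtain $F_k\in\Aut\C^n$ which agree with
$\lambda$ to order $r$ on $T\cap I_k$ and satisfy, for $k\ge1$,
\[
 \|F_k-F_{k-1}\|_{D_{k-1}}<\e_k,\qquad \|F_k-\lambda\|_{J_k}<\e_k,\qquad
 |\pi_1F_k^{-1}-\pi_1F_{k-1}^{-1}|<\e_k\text{ on }K(J_k).
\]
The discs $D_k$ increase to $\C$, and the radii of the balls $K(J_k)$ tend to
infinity because $\lambda$ is proper. Hence the limits
\[
 f=\lim_{k\to\infty}F_k|_{\C}\colon\C\to\C^n,\qquad
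 u=\lim_{k\to\infty}\pi_1F_k^{-1}\colon\C^n\to\C
\]
exist locally uniformly and are holomorphic. The map $f$ agrees with $\lambda$ to
order $r$ on $T$. For $t\in J_k$ and $0\le s\le r$ we have
\[
 |f^{(s)}(t)-\lambda^{(s)}(t)|<\sum_{j\ge k}\e_j\le\eta(t).
\]
Passing to the limit in $\pi_1F_k^{-1}(F_k(\zeta e_1))=\zeta$ gives
$u\circ f=\Id$. So $f$ is an injective immersion. It is proper, since
$f^{-1}(L)\subset u(L)$ for each compact $L\subset\C^n$. This proves
Theorem~\ref{main}. \qed

\end{document}
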